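\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks[2]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Sph}{\mathbb S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}

\title{A sharp pinching theorem for closed K\"ahler--Einstein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C24, 53C25, 53C55}
\keywords{K\"ahler--Einstein manifold, sharp pinching, Bochner tensor,
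Gram tensor, complex quadric}

\begin{document}
\begin{abstract}
Let $(M,g)$ be a connected closed K\"ahler manifold of complex dimension
$n\ge2$ with $\Ric=g$, and let $B$ be its Bochner tensor. We show that the
bound $|B|^2\le(n-1)(n+2)/(n(n+1))$ forces $M$ to be holomorphically
isometric to $\CP^n$, to the complex quadric $Q^n$, or to
$\CP^1\times\CP^{n-1}$. The last two spaces attain the bound. This settles
the K\"ahler version of the second best Einstein metric problem in every
dimension.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

A closed Einstein manifold with positive scalar curvature and sufficiently
small Weyl tensor has constant curvature. The first gap problem asks for the
best constant in this statement and for the metrics attaining it, which are
called second best Einstein metrics. B\"ohm and Wilking conjectured that in
real dimension $m\ge12$ the answer is
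$\Sph^{\lfloor m/2\rfloor}\times\Sph^{\lceil m/2\rceil}$. Poljsak
\cite{Poljsak} gives an account of the conjecture and conditional results in
lower dimensions.

This paper treats the corresponding problem in K\"ahler geometry. Let $(M,g)$
be a closed K\"ahler manifold of complex dimension $n$ with $\Ric=g$. In a
unitary frame its curvature is
\begin{equation}\label{eq:R}
 R_{i\bar jk\bar l}
 =\frac{\delta_{ij}\delta_{kl}+\delta_{il}\delta_{kj}}{n+1}
  +B_{i\bar jk\bar l},
\end{equation}
where $B$ is the Bochner tensor. We write
$|B|^2=\sum|B_{i\bar jk\bar l}|^2$, so that $|R|^2=2n/(n+1)+|B|^2$. The
tensor $B$ vanishes exactly when $M$ is $\CP^n$ with the Fubini--Study
metric. For $n\ge3$ the curvature of $\CP^n$ is already at least as large in
norm as that of $\Sph^n\times\Sph^n$ with the same Einstein constant. The
K\"ahler problem is therefore not contained in the Riemannian one.

Isolation theorems for $B$ were obtained by Itoh and Kobayashi
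\cite{ItohKobayashi}, by Chong, Dong, Lin and Ren \cite{CDLR}, and by Branca
and Kr\"oncke \cite{BrancaKroencke}. In these results a smallness assumption
on a norm of $B$ implies $B=0$. The standard way to obtain a pointwise gap is
to bound the cubic term in the Bochner formula by a multiple of $|B|^3$. Such
an argument cannot go beyond $|B|^2=2/3$ in any dimension
(Remark~\ref{rem:barrier}).

Other rigidity theorems involve the eigenvalues of a curvature operator.
Petersen and Wink \cite{PetersenWink} used the K\"ahler curvature operator,
and El-Hasan, Li, Nienhaus, Petersen, Stanfield and Wink \cite{ELNPSW}
characterized $\CP^n$ by means of the Calabi operator. Li and Petersen
\cite{LiPetersen} obtained conditions on the curvature operator of the second
kind that characterize $\CP^n$ and products of two spheres as borderline
Einstein manifolds. All these hypotheses require spectral information about
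the curvature.

For the volume, the first gap is known. Fujita \cite{Fujita} showed that
$\CP^n$ has the largest volume among K\"ahler--Einstein Fano manifolds, and
Li and Miao found the next value.

\begin{theorem}[{\cite[Theorem~1.1]{LiMiao}}]\label{thm:LiMiao}
If an $n$-dimensional Fano manifold other than $\CP^n$ admits a
K\"ahler--Einstein metric, then $c_1^n\le2n^n$. Equality holds only for the
smooth quadric $Q^n\subset\CP^{n+1}$ and for $\CP^1\times\CP^{n-1}$.
\end{theorem}

\begin{remark}
Li, Miao and Zhang \cite{LiMiaoZhang} extended this volume gap to K\"ahler
metrics with a positive lower Ricci bound.
\end{remark}

With their symmetric K\"ahler--Einstein metrics, $Q^n$ and
$\CP^1\times\CP^{n-1}$ also have the same curvature norm. Both satisfy
$|R|^2=3-2/n$, that is,
\[
 |B|^2=s_n:=\frac{(n-1)(n+2)}{n(n+1)}.
\]
Our main result says that $s_n$ is the first gap.

\begin{theorem}\label{thm:main}
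Let $(M,g)$ be a connected closed K\"ahler manifold of complex dimension
$n\ge2$ with $\Ric=g$. If $|B|^2\le s_n$ everywhere, then $(M,g)$ is
holomorphically isometric to
\[
 \CP^n,\qquad Q^n,\qquad\text{or}\qquad\CP^1\times\CP^{n-1},
\]
with its symmetric K\"ahler--Einstein metric.
\end{theorem}

In a real orthonormal frame the hypothesis reads $\sum R_{abcd}^2\le12-8/n$.
For $n=2,3$ the theorem follows quickly from Riemann--Roch and
Theorem~\ref{thm:LiMiao}. For $n\ge4$ the Todd genus involves further Chern
numbers, and our proof is analytic. We are not aware of an earlier sharp
bound in any of these dimensions.

The key idea comes from Luo, Sun and Yin \cite{LuoSunYin}, who determined the
first gap $(n+1)s_n$ for minimal Legendrian submanifolds of $\Sph^{2n+1}$.
They multiply the Simons identity by the squared norm of the second
fundamental form and add an integral curvature identity for its Gram tensor.
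The second identity supplies a positive term at those tensors for which the
first has the wrong sign. A related strategy appears in \cite{HuSunYin}, and
Ge, Jia and Li \cite{GeJiaLi} used weighted divergence identities to find the
first gap for minimal submanifolds of arbitrary codimension.

We apply this idea to the Gram tensor $G$ of $B$. The curvature term in the
direct analogue of the identity of \cite{LuoSunYin} degenerates at
$\CP^1\times\CP^{n-1}$. We avoid the degeneracy by applying a curvature
identity one degree higher, to the $(2,1)$-form obtained by differentiating
the coclosed part of $G$. This gives a uniform spectral gap unless $M$ is the
product. The theorem then follows from an algebraic inequality whose only
equality case is the quadric. We prove that inequality by testing the first
variation at an extremal tensor against a single eigenvector.

Section~\ref{sec:integral} contains the integral identity and the statements
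of the spectral and algebraic estimates. The spectral gap is proved in
Section~\ref{sec:gap}, and the algebraic estimate in
Sections~\ref{sec:algebraic}--\ref{sec:ranges}. Section~\ref{sec:rigidity}
combines them and identifies the equality cases.

\section{The Bochner tensor and the integral identity}\label{sec:integral}

We fix the algebraic notation, derive a weighted Bochner identity, and show
that its gradient terms control the derivative of the Gram tensor.

We work in unitary frames and sum over repeated indices, except in formulas
written in an eigenframe, where the sums are displayed. Norms are taken over
all ordered indices, and $\langle\cdot,\cdot\rangle$ is the associated
Hermitian product. The identity matrix is $\one$, and $X_0$ is the trace-free
part of a matrix $X$.

A K\"ahler curvature tensor $Z$ is symmetric in $i,k$ and in $j,l$, and
satisfies $\overline{Z_{i\bar jk\bar l}}=Z_{j\bar il\bar k}$. We identify it
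with the Hermitian operator $q_{ik}\mapsto Z_{i\bar jk\bar l}q_{jl}$ on
complex symmetric matrices, a space of dimension $N=n(n+1)/2$. Let $I$ be the
identity operator and put $(\Ric Z)_{i\bar j}=Z_{i\bar jk\bar k}$. Thus
\[
 \Ric I=\frac{n+1}2\one,\qquad s_n=1-\frac1N .
\]
For matrices $X,Y$, let $X\odot Y$ be the symmetrization of
$X_{i\bar j}Y_{k\bar l}$ in $i,k$ and in $j,l$, with weights $1/4$. Then
\begin{equation}\label{eq:odot}
\begin{aligned}
 4\Ric(X\odot Y)&=X\tr Y+Y\tr X+XY+YX,\\
 4|X\odot Y|^2&=|X|^2|Y|^2+\langle X,Y\rangle^2+2\tr(X^2Y^2),
\end{aligned}
\end{equation}
where $X,Y$ are Hermitian in the second formula. The orthogonal projection of
$Z$ onto the kernel of $\Ric$ is
$Z^\circ=Z-\frac4{n+2}(\Ric Z)_0\odot\one-\frac{\tr Z}NI$, and
\begin{equation}\label{eq:proj}
 |Z^\circ|^2=|Z|^2-\frac4{n+2}|\Ric Z|^2+\frac{2(\tr Z)^2}{(n+1)(n+2)}.
\end{equation}
Tensors in this kernel are called algebraic Bochner tensors.

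Given such a tensor $B$, write $\cC$ for its action on symmetric matrices and
put $(\cK X)_{i\bar j}=B_{i\bar jk\bar l}X_{l\bar k}$. The operator $\cK$ is
self-adjoint, preserves Hermitian matrices, and annihilates $\one$. Both
operators have trace zero. Define
\begin{gather*}
 S=|B|^2,\qquad
 G_{i\bar j}=B_{i\bar pr\bar q}B_{p\bar jq\bar r},\qquad
 \eta=|G_0|^2,\\
 Q_{i\bar jk\bar l}=B_{i\bar jp\bar q}B_{q\bar pk\bar l}
  +B_{i\bar lp\bar q}B_{q\bar pk\bar j}
  -B_{i\bar pk\bar q}B_{p\bar jq\bar l},\\
 P=\langle Q,B\rangle=2\tr\cK^3-\tr\cC^3 .
\end{gather*}
The Gram tensor $G=\Ric(\cC^2)$ is positive semidefinite with trace $S$, and
$\Ric Q=0$. The quadric has curvature $\frac2nI-q\otimes\bar q$ with
$q_{ik}=\delta_{ik}/\sqrt n$, so its Bochner tensor is
\begin{equation}\label{eq:quadric}
 B_*=\frac1NI-q\otimes\bar q,\qquad q_{ik}=\frac{\delta_{ik}}{\sqrt n}.
\end{equation}

We shall twice use the following fact. If $W_{ikm}$ is skew in $i,k$, then
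expanding $|W_{ikm}+W_{kmi}+W_{mik}|^2\ge0$ gives
\begin{equation}\label{eq:skew}
 W_{ikm}\overline{W_{imk}}=W_{ikm}\overline{W_{mki}}\le\tfrac12|W|^2 .
\end{equation}

On $M$ our conventions are $\Delta=\nabla_p\nabla_{\bar p}$ and
\[
 [\nabla_k,\nabla_{\bar l}]v_i=-R_{k\bar li\bar p}v_p,\qquad
 [\nabla_k,\nabla_{\bar l}]w_{\bar j}=R_{k\bar lp\bar j}w_{\bar p}.
\]
Put $T_{mi\bar jk\bar l}=\nabla_mB_{i\bar jk\bar l}$ and
$\Gamma_m=\langle\nabla_mB,B\rangle=\frac12\nabla_mS$. By the Bianchi
identity, $T$ is symmetric in its unbarred indices and $B$ is
divergence-free. Since the metric is Einstein, $\nabla_p$ and
$\nabla_{\bar p}$ commute on $B$ after summation over $p$. Hence
\begin{align*}
 \Delta B_{i\bar jk\bar l}&=-[\nabla_i,\nabla_{\bar p}]B_{p\bar jk\bar l}\\
 &=B_{i\bar jk\bar l}-R_{i\bar pq\bar j}B_{p\bar qk\bar l}
   +R_{i\bar pk\bar q}B_{p\bar jq\bar l}
   -R_{i\bar pq\bar l}B_{p\bar jk\bar q}.
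\end{align*}
The first term of \eqref{eq:R} contributes $(-1+2-1)B/(n+1)=0$. Thus
$\Delta B=B-Q$, and
\begin{equation}\label{eq:bochner}
 \tfrac12\Delta S=|T|^2+S-P .
\end{equation}
With the weight $S$, integration yields
\begin{equation}\label{eq:weighted}
 \int_M\bigl(S|T|^2+2|\Gamma|^2\bigr)=\int_MS(P-S).
\end{equation}

\begin{remark}\label{rem:barrier}
The Bochner tensor of $\CP^1\times\CP^1$ has $P=S=2/3$. Extended by zero, it
is an algebraic Bochner tensor in every dimension. So $P\le S$ cannot be
deduced from any upper bound on $S$ exceeding $2/3$, whereas $s_n>2/3$ for
$n\ge3$. For this tensor $G$ has rank two, and so $\eta>0$.
\end{remark}

To make use of $\eta$, we differentiate $G$:
\begin{equation}\label{eq:dG}
 \nabla_kG_{i\bar j}=T_{ki\bar pr\bar q}B_{p\bar jq\bar r}+E_{ik\bar j},
 \qquad E_{ik\bar j}=B_{i\bar pr\bar q}T_{kp\bar jq\bar r}.
\end{equation}
The first summand is symmetric in $i,k$, and $\nabla_iG_{k\bar i}=\Gamma_k$.
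We call a Hermitian tensor $\psi$ \emph{transverse} if $\psi_{i\bar i}=0$ and
$\nabla_i\psi_{k\bar i}=0$. Equivalently, the associated real $(1,1)$-form is
primitive and coclosed. For such a tensor we put
\begin{equation}\label{eq:phi}
 \phi_{ik\bar j}=\nabla_k\psi_{i\bar j}-\nabla_i\psi_{k\bar j}.
\end{equation}
It is skew in $i,k$ and trace-free: $\phi_{ik\bar i}=0$. The next
decomposition follows the proof of the almost-Schur lemma of De Lellis and
Topping \cite{DeLellisTopping}.

\begin{lemma}\label{lem:gram}
There is a smooth transverse tensor $\psi$ such that
\[
 \int_M\eta\le\int_M\bigl(|\psi|^2+|\Gamma|^2\bigr)
\]
and $\phi$ is the trace-free part of $E_{ik\bar j}-E_{ki\bar j}$.
\end{lemma}

\begin{proof}
Let $\bar S$ be the mean value of $S$, solve
$\Delta f=\frac{n-2}{2(n-1)}(S-\bar S)$, and put
$\psi=G_0-(\nabla\bar\nabla f)_0$. Both terms have divergence
$\frac{n-2}{2n}\nabla_kS$, so $\psi$ is transverse. It is therefore
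$L^2$-orthogonal to $(\nabla\bar\nabla f)_0$. Moreover,
\[
 \int_M|(\nabla\bar\nabla f)_0|^2=\frac{n-1}n\int_M(\Delta f)^2
 =\frac{(n-2)^2}{4n(n-1)}\int_M(S-\bar S)^2 .
\]
The identity $\int(\Delta u)^2=\int(|\nabla_i\nabla_ju|^2+|\nabla_iu|^2)$
shows that the first positive eigenvalue of $-\Delta$ is at least one. Hence
$\int(S-\bar S)^2\le4\int|\Gamma|^2$, which proves the inequality.

The tensor $G-\psi$ is the sum of $\nabla\bar\nabla f$ and a function times
the metric. Its skew derivative thus has the form
$\delta_{ij}w_k-\delta_{kj}w_i$, which is orthogonal to all trace-free
tensors. Now use \eqref{eq:dG}.
\end{proof}

\begin{lemma}\label{lem:derivative}
Let $n\ge4$ and $t_n=(21n-15)/(32n)$. The tensor $\phi$ of
Lemma~\ref{lem:gram} satisfies
\[
 \tfrac12|\phi|^2\le t_n\bigl(S|T|^2+\tfrac23|\Gamma|^2\bigr).
\]
\end{lemma}

\begin{proof}
The statement is pointwise and homogeneous in $B$, so assume $S=1$. Choose an
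eigenframe of $G$, with eigenvalues $g_i\ge0$ of sum one. Put
\[
 Y_{kp\bar jq\bar r}=\sum_i\phi_{ik\bar j}B_{p\bar iq\bar r},\qquad
 u_k=\sum_ig_i\phi_{ik\bar i},
\]
and let $Y'$ be the symmetrization of $Y$ in $j,r$. Then
$\frac12|\phi|^2=\langle E,\phi\rangle=\langle T,Y'\rangle$ and
$\langle Y',u\otimes B\rangle=|u|^2$. Writing
\[
 \langle T,Y'\rangle=\langle T,Y'-\tfrac25u\otimes B\rangle
 +\tfrac25\langle\Gamma,u\rangle
\]
and applying the Cauchy--Schwarz inequality, we get
\[
 \tfrac14|\phi|^4\le\bigl(|T|^2+\tfrac23|\Gamma|^2\bigr)
 \bigl(|Y'|^2-\tfrac25|u|^2\bigr).
\]
It remains to show that
\begin{equation}\label{eq:dual}
 |Y'|^2-\tfrac25|u|^2\le\tfrac12t_n|\phi|^2 .
\end{equation}

For fixed $p,q$, the tensor
$W^{pq}_{ikm}=\sum_j\phi_{ik\bar j}\overline{B_{p\bar mq\bar j}}$ is skew in
$i,k$. We have $|Y|^2=\sum g_i|\phi_{ik\bar j}|^2$ and
$|W|^2=\sum g_j|\phi_{ik\bar j}|^2$. By \eqref{eq:skew},
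\[
 |Y'|^2=\tfrac12|Y|^2+\tfrac12\sum W^{pq}_{ikm}\overline{W^{pq}_{mki}}
 \le\tfrac14\sum_{i,j,k}(g_i+g_k+g_j)|\phi_{ik\bar j}|^2 .
\]
Entries with three distinct indices have coefficient at most $1/4\le t_n/2$.
For the others, fix $k$ and put $z_i=\phi_{ik\bar i}$ for $i\ne k$. These
$n-1$ numbers have sum zero, and each occurs twice among the entries of
$\phi$. After normalizing $\sum|z_i|^2=1$, we must prove
\[
 J:=\frac{1-s}2+\Sigma-\frac25\Bigl|\sum g_iz_i\Bigr|^2\le t_n,
 \qquad s=1-g_k,\qquad\Sigma=\sum g_i|z_i|^2 ,
\]
where all sums are over indices different from $k$.

Let $g_1$ be the largest eigenvalue with index different from $k$, and put
$d=2g_1-s$. If $d\le0$, then $J\le1/2$. Suppose $0<d\le s$. Since
$|z_1|^2\le(n-2)/(n-1)$,
\[
 \Sigma\le g_1|z_1|^2+(s-g_1)(1-|z_1|^2)\le\frac s2+\frac{n-3}{2(n-1)}d .
\]
Also
\[
 s\Sigma-\Bigl|\sum g_iz_i\Bigr|^2=\sum_{i<j}g_ig_j|z_i-z_j|^2
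 \le2\sum_ig_i(s-g_i)|z_i|^2\le\frac{s^2-d^2}2 .
\]
These two bounds, followed by $s\ge d$, give
\begin{align*}
 J&\le\frac12+\frac{n-3}{2(n-1)}d\Bigl(1-\frac25s\Bigr)-\frac{d^2}5
 \le\frac12+\frac{n-3}{2(n-1)}d-\frac{2(n-2)}{5(n-1)}d^2\\
 &\le\frac12+\frac{5(n-3)^2}{32(n-1)(n-2)}
 \le\frac12+\frac{5(n-3)}{32n}=t_n .
\end{align*}
This proves \eqref{eq:dual}.
\end{proof}

Two further estimates are needed. The first bounds $\psi$ by $\phi$, and the
second bounds the right side of \eqref{eq:weighted} by $\eta$. Set
\[
 \theta=\frac1{\sqrt{s_n}},\qquad
 \lambda_n=\frac{10n-3}{12(n+1)},\qquad
 \alpha_n=\frac{5(n+2)^2}{4(n+1)(n+4)}.
\]

\begin{proposition}\label{prop:gap}
Suppose $n\ge4$ and $S\le s_n$ on $M$. Then either $M$ is holomorphically
isometric to $\CP^1\times\CP^{n-1}$, or every smooth transverse tensor
satisfies
\[
 \lambda_n\int_M|\psi|^2\le\frac12\int_M|\phi|^2 .
\]
\end{proposition}

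\begin{proposition}\label{prop:algebraic}
Every algebraic Bochner tensor on $\C^n$, $n\ge4$, satisfies
\begin{equation}\label{eq:algebraic}
 SP\le\theta\sqrt S\,\bigl(S^2+\alpha_n\eta\bigr).
\end{equation}
If $S>0$ and equality holds, then $B$ is a positive multiple of $B_*$ in a
suitable unitary frame.
\end{proposition}

\section{A spectral gap for primitive forms}\label{sec:gap}

Throughout this section $n\ge4$ and $S\le s_n$. We show that a primitive
harmonic $(1,1)$-form forces $M$ to be the product. We then bound the
positive eigenvalues on transverse tensors by the curvature term on
$(2,1)$-forms, in the manner of Gallot and Meyer \cite{GallotMeyer}.

Let $\square=\partial\partial^*+\partial^*\partial$ be the Hodge Laplacian,
viewed as acting on Hermitian tensors. For transverse $\psi$, the Ricci
identity and \eqref{eq:R} give
\begin{equation}\label{eq:box}
 (\square\psi)_{i\bar j}=-\nabla_{\bar k}\phi_{ik\bar j}
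 =\Bigl(-\Delta\psi+\frac n{n+1}\psi-\cK\psi\Bigr)_{i\bar j},
 \qquad
 \int_M\langle\square\psi,\psi\rangle=\frac12\int_M|\phi|^2 .
\end{equation}

\subsection{Harmonic forms}

\begin{lemma}\label{lem:harmonic}
If $\square\psi=0$ for some nonzero transverse $\psi$, then $M$ is
holomorphically isometric to $\CP^1\times\CP^{n-1}$.
\end{lemma}

\begin{proof}
Let $H$ be a trace-free Hermitian matrix of norm one, with eigenvalues $h_i$.
Summing over pairwise distinct indices gives
\[
 0\le\sum(h_i-h_j)^2(h_k-h_l)^2=4\bigl\{n^2-3n+3-n(n-1)\tr H^4\bigr\}.
\]
By \eqref{eq:odot} and \eqref{eq:proj},
\[
 |(H\odot H)^\circ|^2
 =\frac12+\frac{n\tr H^4}{2(n+2)}+\frac1{2(n+1)(n+2)}
 \le\frac{n^3}{(n^2-1)(n+2)}=\frac{n^2}{(n+1)^2s_n}.
\]
Hence $\langle\cK H,H\rangle=\langle B,(H\odot H)^\circ\rangle\le n/(n+1)$,
and \eqref{eq:box} shows that $\psi$ is parallel.

The manifold $M$ is simply connected \cite{Kobayashi}, and $\psi$ has at
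least two eigenvalues. By the de Rham theorem, $M$ is a product of two
K\"ahler--Einstein manifolds, of dimensions $k$ and $n-k$ say. Applying
\eqref{eq:R} to each factor, we find
\[
 3-\frac2n\ge|R|^2\ge\frac{2k}{k+1}+\frac{2(n-k)}{n-k+1}\ge3-\frac2n .
\]
Equality forces $k\in\{1,n-1\}$, and both factors have constant holomorphic
sectional curvature.
\end{proof}

\subsection{The curvature term in degree $(2,1)$}

For a tensor $\phi_{ik\bar j}$, let $\phi_k$ denote the matrix
$(\phi_{ik\bar j})_{i,j}$.

\begin{lemma}\label{lem:weitzenboeck}
If $\phi$ is skew in $i,k$ and trace-free, then
\[
 \frac n{n+1}|\phi|^2-\sum_k\langle\cK\phi_k,\phi_k\rangle
 \ge\frac{\lambda_n}2|\phi|^2 .
\]
\end{lemma}

\begin{proof}
Normalize $|\phi|=1$ and put
\[
 Z=\sum_k\phi_k\odot\phi_k^*,\qquad\rho=\sum_k\phi_k\phi_k^*,\qquad
 \sigma=\sum_k\phi_k^*\phi_k,\qquad\xi_{kl}=\tr(\phi_k\phi_l).
\]
Then $\sum_k\langle\cK\phi_k,\phi_k\rangle=\langle B,Z^\circ\rangle$ and
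$\Ric Z=(\rho+\sigma)/4$. The matrices $\rho,\sigma$ are positive
semidefinite of trace one. Skew-symmetry gives
$\langle\phi_k,\phi_l\rangle=\rho_{k\bar l}$ and $\rho\le\frac12\one$.
Expanding the four terms of the symmetrization, we obtain
\[
 4|Z|^2=|\rho|^2+|\xi|^2+2\sum_{k,l}\langle\phi_k\phi_l,\phi_l\phi_k\rangle .
\]
For fixed $m$, the tensor $(\phi_k\phi_l)_{i\bar m}$ is skew in $i,k$, and
$\sum|\phi_k\phi_l|^2=\langle\rho,\sigma\rangle$. By \eqref{eq:skew}, the
last term above is at most $\langle\rho,\sigma\rangle$.

Next we show that $|\xi|^2\le1/3$. By Takagi's factorization, we may choose
the unitary frame so that the symmetric form $\xi$ is diagonal. Its diagonal
is the vector with entries
\[
 \xi_{kk}=\sum_i\phi_{ik\bar i}^2+2\sum_{i<j}\phi_{ik\bar j}\phi_{jk\bar i}.
\]
An ordered pair $(i,k)$ contributes a vector of length $|\phi_{ik\bar i}|^2$
and accounts for $2|\phi_{ik\bar i}|^2$ in $|\phi|^2$. Three distinct indices
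determine three independent entries $u_1,u_2,u_3$ of $\phi$, which account
for $2\sum|u_a|^2$. They contribute a vector of length
\[
 2\bigl(|u_1u_2|^2+|u_2u_3|^2+|u_3u_1|^2\bigr)^{1/2}
 \le\frac2{\sqrt3}\sum_a|u_a|^2 .
\]
The triangle inequality now gives $|\xi|\le1/\sqrt3$.

Put $z=\langle\rho,\rho+\sigma\rangle\in[0,1]$. Since $|\rho|^2\le1/2$, we
have $|\rho+\sigma|^2\ge2z^2$. Thus \eqref{eq:proj} yields
\[
 4|Z^\circ|^2\le z+\frac13-\frac{2z^2}{n+2}+\frac2{(n+1)(n+2)}
 \le\frac43-\frac{2n}{(n+1)(n+2)},
\]
the middle expression being increasing on $0\le z\le1$. Consequently,
\begin{align*}
 4(n+1)^2\langle B,Z^\circ\rangle^2
 &\le\frac{4n^3+2n^2+2n-8}{3n}\\
 &=\Bigl(\frac{14n+3}{12}\Bigr)^2-\frac{4n^3-12n^2-87n+384}{144n}.
\end{align*}
The last numerator equals $100$ at $n=4$ and increases for $n\ge4$. So
$2\langle B,Z^\circ\rangle\le(14n+3)/(12(n+1))=2n/(n+1)-\lambda_n$.
\end{proof}

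\subsection{Proof of the spectral gap}

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
Let $\psi$ be transverse. Derivatives in unbarred directions commute, so
\[
 \nabla_m\phi_{ik\bar j}=\nabla_i\phi_{mk\bar j}+\nabla_k\phi_{im\bar j}.
\]
The Ricci identity reads
\[
 [\nabla_i,\nabla_{\bar m}]\phi_{mk\bar j}
 =-\phi_{ik\bar j}+R_{i\bar mp\bar j}\phi_{mk\bar p}
 =-\frac n{n+1}\phi_{ik\bar j}+(\cK\phi_k)_{i\bar j}.
\]
Here the term $R_{i\bar mk\bar p}\phi_{mp\bar j}$ vanishes by symmetry. Pair
the first formula with $\nabla_m\phi_{ik\bar j}$ and integrate by parts
twice. Since $\nabla_{\bar m}\phi_{mk\bar j}=(\square\psi)_{k\bar j}$, we get
\[
 \int_M|\square\psi|^2=\int_M\Bigl\{\frac12|\nabla_m\phi_{ik\bar j}|^2
 +\frac n{n+1}|\phi|^2-\sum_k\langle\cK\phi_k,\phi_k\rangle\Bigr\}.
\]
Lemma~\ref{lem:weitzenboeck} and \eqref{eq:box} therefore give
\begin{equation}\label{eq:gap}
 \int_M|\square\psi|^2\ge\lambda_n\int_M\langle\square\psi,\psi\rangle .
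\end{equation}

On a K\"ahler manifold $\square$ is real and commutes with the trace and with
$\partial^*$. The eigencomponents of a transverse tensor are thus transverse.
By \eqref{eq:gap}, each eigenvalue that occurs is zero or at least
$\lambda_n$. If $M$ is not $\CP^1\times\CP^{n-1}$, zero is excluded by
Lemma~\ref{lem:harmonic}. The result follows from the second formula in
\eqref{eq:box}.
\end{proof}

\section{Algebraic reduction}\label{sec:algebraic}

We now reduce Proposition~\ref{prop:algebraic} to inequalities among three
real numbers. In this section and the next, $n\ge4$ and $B$ is an algebraic
Bochner tensor with $S=1$. Put
\[
 \eps=\frac1n\le\frac14,\qquad F=P-\theta\alpha_n\eta .
\]
The inequality to be proved is $F\le\theta$.

Let $x$ be the largest of the eigenvalues of $\cK$ and of $-\cC$. Then
$0<x\le1$. Put $y=\theta x$ and choose a unit eigenvector in one of the
following two ways.
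\begin{itemize}
\item[(a)] $\cK H=xH$ with $H$ Hermitian and trace-free. Set $\rho=H^2$,
$Z=H\odot H$ and $\zeta=1$.
\item[(b)] $\cC q=-xq$ with $q$ symmetric. Set $\rho=qq^*$,
$Z=-q\otimes\bar q$ and $\zeta=-2$.
\end{itemize}
In both cases
\[
 \rho\ge0,\qquad\tr\rho=1,\qquad\langle B,Z\rangle=x,\qquad
 \Ric Z=\frac\zeta2\rho .
\]
The three numbers are $y$, $\eta$ and $\tau=\langle G_0,\rho\rangle$. A
trace-free Hermitian matrix $X$ satisfies $X^2\le(1-\eps)|X|^2\one$. In
particular,
\begin{equation}\label{eq:top}
 G_0^2\le(1-\eps)\eta\,\one,\qquad
 G_0\le\Bigl(\eta+\frac{1-\eps}4\Bigr)\one .
\end{equation}

\subsection{Gram and moment estimates}

\begin{lemma}\label{lem:tau}
One has $y\le1$ and
\begin{equation}\label{eq:tau}
 \frac9{10}\eta-\frac{(1-\eps)(1-y^2)}{4y^2}\le\tau\le\eta+\frac{1-\eps}4 .
\end{equation}
If $y=1$ and $\eta=0$, then $B=\theta B_*$ in a suitable unitary frame.
\end{lemma}

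\begin{proof}
The upper bound follows from \eqref{eq:top}. For the lower bound we show that
\begin{equation}\label{eq:split}
 G_0=wy^2\rho_0+\Omega_0,\qquad\Omega\ge0,\qquad\tr\Omega=1-y^2,
\end{equation}
with $w=1$ in case (a) and $w=\theta^2$ in case (b).

In case (a), take a vector $e$ and put $v=He$. The tensor
$\bar e_iB_{i\bar jk\bar l}$ is symmetric in $j,l$ and has squared norm
$e^*Ge$. Its contraction with $\frac12(v_jH_{l\bar k}+v_lH_{j\bar k})$ is
$x|v|^2$. The latter tensor has squared norm
\[
 \tfrac12\bigl(|v|^2+|Hv|^2\bigr)\le\frac{2n-1}{2n}|v|^2 .
\]
Therefore $G\ge\frac{2n}{2n-1}x^2H^2$. As $N>2n$, we have
$\theta^2=\frac N{N-1}<\frac{2n}{2n-1}$. This proves \eqref{eq:split} with
$\Omega=G-y^2\rho$, and taking traces shows that $y<1$.

In case (b), write
\[
 \cC=\theta y\Bigl(\frac1NI-q\otimes\bar q\Bigr)+D .
\]
Then $Dq=0$ and $\tr D=0$, whence $|D|^2=1-y^2$. The condition $\Ric B=0$
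gives $\Ric D=\theta y\rho_0$. Moreover,
\[
 \cC^2=\theta^2y^2\Bigl\{\frac1{N^2}I+\Bigl(1-\frac2N\Bigr)q\otimes\bar q\Bigr\}
 +\frac{2\theta y}ND+D^2 .
\]
Applying $\Ric$ gives \eqref{eq:split} with $\Omega=\Ric(D^2)$.

Pair \eqref{eq:split} with $G_0$ and use \eqref{eq:top}:
\[
 \eta\le wy^2\tau+(1-y^2)\Bigl(\eta+\frac{1-\eps}4\Bigr).
\]
Since $1\le w\le10/9$, this implies \eqref{eq:tau}. Finally, $y=1$ occurs
only in case (b), with $D=0$. If also $\eta=0$, then $qq^*=\one/n$, and
Takagi's factorization brings $q$ to the form in \eqref{eq:quadric}.
\end{proof}

The next bound uses a third-moment inequality of the kind in
\cite[Section~3]{LuoSunYin}, applied separately in each Gram direction.

\begin{lemma}\label{lem:moment}
If $F\ge\theta$, then
\begin{equation}\label{eq:cap}
 \Bigl(\frac98+\frac72\eps\Bigr)\eta\le3y-1-8\eps^2 .
\end{equation}
\end{lemma}

\begin{proof}
Take an orthonormal eigenbasis $H_a$ of $\cK$ on trace-free Hermitian
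matrices, with eigenvalues $x_a$, and put $\rho_a=H_a^2$. Then
\[
 \sum_a\rho_a=\mu\one,\qquad\sum_ax_a\rho_a=0,\qquad\sum_ax_a^2\rho_a=G,
\]
where $\mu=n-1/n$. The same identities hold for an orthonormal eigenbasis
$q_a$ of $-\cC$, with $\rho_a=q_aq_a^*$ and $\mu=(n+1)/2$. In either case, in
an eigenframe of $G$,
\[
 0\le\sum_a(\rho_a)_{i\bar i}(x-x_a)\Bigl(x_a+\frac{g_i}{\mu x}\Bigr)^2
 =xg_i-\frac{g_i^2}{\mu x}-\sum_ax_a^3(\rho_a)_{i\bar i}.
\]
Summing over $i$ gives $\sum x_a^3\le x-(\eta+\eps)/(\mu x)$. Hence
\[
 P\le3x-\frac{k_n}x(\eta+\eps),\qquad
 k_n=\frac{2(2n-1)}{n^2-1}\ge\frac72\eps .
\]
If $F\ge\theta$, division by $\theta$ yields
\[
 1+\alpha_n\eta+\frac{7\eps}{2y}(\eta+\eps)\le3s_ny\le3y-\frac{24}5\eps^2y .
\]
To finish, use $\alpha_n\ge9/8$, $y\le1$ and $\frac7{2y}+\frac{24y}5\ge8$.
\end{proof}

\subsection{The first variation}

For a Hermitian matrix $X$ and a K\"ahler curvature tensor $Y$, put
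\[
 (X\cdot Y)_{i\bar jk\bar l}=\tfrac14\bigl(
 X_{i\bar p}Y_{p\bar jk\bar l}+Y_{i\bar pk\bar l}X_{p\bar j}
 +X_{k\bar p}Y_{i\bar jp\bar l}+Y_{i\bar jk\bar p}X_{p\bar l}\bigr).
\]
This action is self-adjoint in $Y$, and
\begin{equation}\label{eq:action}
 \langle X\cdot B,B\rangle=\langle X,G\rangle,\qquad
 \Ric(X\cdot B)=\tfrac12\cK X,\qquad
 \langle X\cdot B,Z\rangle=x\langle X,\rho\rangle .
\end{equation}

\begin{lemma}\label{lem:test}
Let $0\le\beta\le1/3$ and $X=\frac x{n+2}\one+\beta G_0$. Then
\begin{equation}\label{eq:test}
 x^2+\langle G,\rho\rangle-\langle Q,Z\rangle
 \ge2\langle x\rho+\zeta\cK\rho,X\rangle-|X|^2-2\tr(\rho X^2).
\end{equation}
\end{lemma}

\begin{proof}
In case (a), diagonalize $H$, with eigenvalues $h_i$. Then
\[
 \langle Q,Z\rangle=x^2+\sum_{i,k,p,r}h_ih_k
 \bigl(|B_{i\bar kp\bar r}|^2-|B_{i\bar pk\bar r}|^2\bigr).
\]
Write $a=h_i+h_k$ and $b=h_j+h_l$. By the symmetries of $B$, the left side of
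\eqref{eq:test} equals
\[
 \frac14\sum(a^2-ab+b^2)|B_{i\bar jk\bar l}|^2
 \ge\frac1{16}\sum(a+b)^2|B_{i\bar jk\bar l}|^2=|H\cdot B|^2 .
\]
Put $u=\langle H,G\rangle$, so that $\langle H,X\rangle=\beta u$. Since
$H\cdot(H\odot X)=\frac12H^2\odot X+\frac14H\odot(HX+XH)$, we have
\[
 \langle H\cdot B,2H\odot X\rangle=\langle\cK\rho+x\rho,X\rangle .
\]
Apply $|H\cdot B|^2\ge2\langle H\cdot B,Y\rangle-|Y|^2$ with
$Y=2H\odot X+\beta uB$. By \eqref{eq:odot} and \eqref{eq:action}, the result
is the right side of \eqref{eq:test} plus
\[
 2\beta(1-\beta-2x\beta)u^2\ge0 .
\]

In case (b), put $U_{ikp\bar l}=B_{i\bar jk\bar l}q_{jp}$ and
$Y_{ikp\bar l}=q_{ik}X_{p\bar l}$. Both are symmetric in $i,k$. Let $U^s,Y^s$
be their symmetrizations in $i,k,p$. We have
\[
 |U|^2=\langle G,\rho\rangle,\qquad
 \langle Q,Z\rangle=x^2-2U_{ikp\bar l}\overline{U_{pki\bar l}},
\]
so the left side of \eqref{eq:test} equals $3|U^s|^2$. Furthermore,
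\[
 U_{ikp\bar l}\overline{Y_{ikp\bar l}}=-x\langle\rho,X\rangle,\qquad
 U_{ipk\bar l}\overline{Y_{ikp\bar l}}=\langle\cK\rho,X\rangle .
\]
It follows that
\[
 3\langle U^s,Y^s\rangle=\langle2\cK\rho-x\rho,X\rangle,\qquad
 3|Y^s|^2=|X|^2+2\tr(\rho X^2).
\]
Thus \eqref{eq:test} is the inequality $|U^s+Y^s|^2\ge0$.
\end{proof}

\begin{lemma}\label{lem:variation}
If $B$ is a critical point of $F$ on the unit sphere of algebraic Bochner
tensors, then
\begin{equation}\label{eq:variation}
 xF\le(1-\eps)y^2+\eps+\Bigl(1-\frac53y\Bigr)\tau
 +\Bigl(\frac38y+\frac2{45}\Bigr)\eta .
\end{equation}
\end{lemma}

\begin{proof}
Put $\nu=(n+2)^2/((n+1)(n+4))$ and $a=\frac43\theta\alpha_n=\frac53\theta\nu$.
The gradients of $P$ and $\eta$ are $3Q$ and $4(G_0\cdot B)^\circ$. Pairing
with $B$ determines the Lagrange multiplier, and we find
\[
 Q=\Bigl(F-\frac a4\eta\Bigr)B+a(G_0\cdot B)^\circ .
\]
By \eqref{eq:action} and the polarization of \eqref{eq:proj},
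\[
 \langle(G_0\cdot B)^\circ,Z\rangle
 =x\tau-\frac\zeta{n+2}\langle\cK\rho,G_0\rangle .
\]
Therefore
\[
 xF=\langle Q,Z\rangle+\frac a4x\eta-ax\tau
 +\frac{a\zeta}{n+2}\langle\cK\rho,G_0\rangle .
\]
Use Lemma~\ref{lem:test} with $\beta=a/(2(n+2))<1/3$. Since
$\tr\cK\rho=0$, this choice cancels the terms containing $\cK\rho$. What
remains is
\[
 xF\le\frac{n+1}{n+2}x^2+\eps
 +\Bigl\{1-\Bigl(a+\frac{2n\beta}{n+2}\Bigr)x\Bigr\}\tau
 +\frac a4x\eta+\beta^2\bigl(\eta+2\tr(\rho G_0^2)\bigr).
\]
Here $\frac{n+1}{n+2}x^2=(1-\eps)y^2$ and
$a+\frac{2n\beta}{n+2}=a/\nu=\frac53\theta$. By \eqref{eq:top}, the last two
terms are at most $A\eta$, where
\[
 A=\frac5{12}\nu y+(3-2\eps)\beta^2=\frac5{12}y+\omega(r-y),
\]
\[
 \omega=\frac{5n}{12(n+1)(n+4)},\qquad
 r=\frac53\cdot\frac{3n-2}{n-1}\cdot\frac{n+2}{n(n+4)}.
\]
Both $\omega$ and $r$ decrease with $n$, so $\omega\le1/24$ and $r\le25/24$.
As $y\le1$, we conclude that
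$A\le\frac38y+\frac{25}{576}\le\frac38y+\frac2{45}$.
\end{proof}

\section{The lower and upper spectral ranges}\label{sec:ranges}

Assume that $B$ is a critical point with $F\ge\theta$. Then $xF\ge y$, and
\eqref{eq:variation} becomes
\begin{equation}\label{eq:scalar}
 (1-y)\bigl\{(1-\eps)y-\eps\bigr\}
 \le\Bigl(1-\frac53y\Bigr)\tau+\Bigl(\frac38y+\frac2{45}\Bigr)\eta .
\end{equation}
The coefficient of $\tau$ changes sign at $y=3/5$. On each side of this value
we use the appropriate bound in \eqref{eq:tau}. The outcome has the form
\begin{equation}\label{eq:LC}
 L(y,\eps)\le C(y)\eta,
\end{equation}
with $L$ affine in $\eps$. Wherever $C(y)\ge0$, Lemma~\ref{lem:moment} then
implies
\begin{equation}\label{eq:Phi}
 \Phi:=\Bigl(\frac98+\frac72\eps\Bigr)L(y,\eps)-C(y)(3y-1-8\eps^2)\le0 .
\end{equation}
As in \cite{LuoSunYin}, we decide the sign from Bernstein coefficients. With
$v=4\eps\in[0,1]$, $L_0=L(y,0)$ and $L_1=L(y,1/4)$, we have
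\begin{equation}\label{eq:bernstein}
 \Phi=b_0(1-v)^2+2b_1v(1-v)+b_2v^2,
\end{equation}
where
\begin{gather*}
 b_0=\tfrac98L_0-C(y)(3y-1),\qquad b_2=2L_1-C(y)\bigl(3y-\tfrac32\bigr),\\
 2b_1=\tfrac98L_1+2L_0-2C(y)(3y-1).
\end{gather*}

\subsection{The lower spectral range}

\begin{proposition}\label{prop:lower}
No critical point with $F\ge\theta$ has $y\le3/5$.
\end{proposition}

\begin{proof}
Suppose $y\le3/5$, and insert the upper bound of \eqref{eq:tau} into
\eqref{eq:scalar}. The coefficient of $\eta$ becomes
$\frac{47}{45}-\frac{31}{24}y\le\frac{21}{20}-\frac{13}{10}y$. So
\eqref{eq:LC} holds with
\[
 L=(1-y)\bigl\{(1-\eps)y-\eps\bigr\}-\frac{1-\eps}4\Bigl(1-\frac53y\Bigr),
 \qquad C=\frac{21}{20}-\frac{13}{10}y>0 .
\]
Here $L_0=-y^2+\frac{17}{12}y-\frac14$ and
$L_1=-\frac34y^2+\frac{21}{16}y-\frac7{16}$, which gives
\[
\begin{array}{r@{\;=\;}l|r}
 \multicolumn{2}{c|}{}&\text{discriminant}\\\hline
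 160\,b_0&444y^2-457y+123&-9599\\
 3840\,b_1&9516y^2-8813y+2127&-3293159\\
 40\,b_2&96y^2-99y+28&-951
\end{array}
\]
All three coefficients are positive. By \eqref{eq:bernstein} we have
$\Phi>0$, contrary to \eqref{eq:Phi}.
\end{proof}

\subsection{The upper spectral range}

\begin{proposition}\label{prop:upper}
If a critical point has $F\ge\theta$ and $y\ge3/5$, then $y=1$ and $\eta=0$.
\end{proposition}

\begin{proof}
The lower bound of \eqref{eq:tau} turns \eqref{eq:scalar} into
\[
 (1-y)\Bigl\{(1-\eps)\Bigl(y-\frac{(5y-3)(1+y)}{12y^2}\Bigr)-\eps\Bigr\}
 \le\Bigl(\frac{17}{18}-\frac98y\Bigr)\eta .
\]
The inner parenthesis on the left is at least $11/20$. Indeed, this is
equivalent to the nonnegativity of
\[
 60y^3-58y^2-10y+15
 =\Bigl(y-\frac{18}{25}\Bigr)^2\Bigl(60y+\frac{142}5\Bigr)
 +\frac{867-650y}{3125},
\]
which is clear for $0<y\le1$. Thus \eqref{eq:LC} holds with
\[
 L=\frac{11-31\eps}{20}(1-y),\qquad C=\frac{17}{18}-\frac98y .
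\]
Now $L_0=\frac{11}{20}(1-y)$ and $L_1=\frac{13}{80}(1-y)$, so
\[
\begin{array}{r@{\;=\;}l|r}
 \multicolumn{2}{c|}{}&\text{discriminant}\\\hline
 1440\,b_0&4860y^2-6591y+2251&-318159\\
 11520\,b_1&38880y^2-52989y+18269&-33360759\\
 240\,b_2&810y^2-1163y+418&-1751
\end{array}
\]
Again $\Phi>0$, and \eqref{eq:Phi} rules out $C(y)\ge0$. Hence $C(y)<0$, and
$0\le L\le C(y)\eta\le0$. Since $11-31\eps>0$, this forces $y=1$ and
$\eta=0$.
\end{proof}

\subsection{Proof of the algebraic proposition}

\begin{proof}[Proof of Proposition~\ref{prop:algebraic}]
By homogeneity it suffices to treat $S=1$. Let $B$ be any maximum point of
$F$ on the unit sphere, and suppose $F(B)\ge\theta$.
Propositions~\ref{prop:lower} and~\ref{prop:upper} give $y=1$ and $\eta=0$.
Then $\tau=0$, and \eqref{eq:variation} reads $F\le1/x=\theta$. So
$\max F\le\theta$, which is \eqref{eq:algebraic}. Every unit tensor with
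$F=\theta$ is consequently a maximum point. It has $y=1$ and $\eta=0$, and
Lemma~\ref{lem:tau} identifies it with $\theta B_*$.
\end{proof}

\section{The quadric and the proof of the main theorem}\label{sec:rigidity}

The estimates above show that $S$ is identically $0$ or $s_n$ when $n\ge4$.
In the second case $M$ is locally symmetric, and the algebraic equality
determines its curvature. We first treat the two remaining dimensions by
Chern numbers.

\begin{lemma}\label{lem:low}
Theorem~\ref{thm:main} holds for $n=2$ and $n=3$.
\end{lemma}

\begin{proof}
The Chern--Weil formula for a K\"ahler--Einstein metric
\cite[Chapter~2]{Besse} gives
\[
 (c_1^2-2c_2)c_1^{n-2}=\Bigl(\frac1{n+1}-\frac{\bar S}{n(n-1)}\Bigr)c_1^n
 \ge\frac{n-2}{n^2}c_1^n ,
\]
where $\bar S\le s_n$ is the mean value of $S$. By Kodaira vanishing,
$\chi(\mathcal O_M)=1$. Riemann--Roch therefore gives $c_1^2+c_2=12$ for
$n=2$ and $c_1c_2=24$ for $n=3$. It follows that $c_1^2\ge8$ and
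$c_1^3\ge54$, respectively. In both cases $c_1^n\ge2n^n$, and
Theorem~\ref{thm:LiMiao} identifies the complex manifold. The
K\"ahler--Einstein metric on a Fano manifold is unique up to automorphisms
\cite{BandoMabuchi}, so $g$ is the symmetric metric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n\ge4$, and suppose that $M$ is not $\CP^1\times\CP^{n-1}$.
Lemmas~\ref{lem:gram} and~\ref{lem:derivative} and
Proposition~\ref{prop:gap} give
\begin{equation}\label{eq:eta}
 \int_M\eta\le\frac{t_n}{\lambda_n}\int_M
 \Bigl(S|T|^2+\frac23|\Gamma|^2\Bigr)+\int_M|\Gamma|^2 .
\end{equation}
Since $\theta\sqrt S\le1$, the weighted identity \eqref{eq:weighted} and
Proposition~\ref{prop:algebraic} give
\begin{equation}\label{eq:final}
 \int_M\bigl\{S|T|^2+2|\Gamma|^2+S^2(1-\theta\sqrt S)\bigr\}
 \le\alpha_n\int_M\eta .
\end{equation}
Put $\vartheta=\alpha_nt_n/\lambda_n$. Then
\[
 \vartheta=\frac{45(7n-5)(n+2)^2}{32n(n+4)(10n-3)},\qquad
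 1-\vartheta=\frac{5n^3+149n^2-744n+900}{32n(n+4)(10n-3)}.
\]
The last numerator equals $628$ at $n=4$ and increases for $n\ge4$. So
$\vartheta<1$. As $\alpha_n<5/4$, we also have $\frac23\vartheta+\alpha_n<2$.
Substituting \eqref{eq:eta} into \eqref{eq:final}, we obtain
\[
 \int_M\bigl\{(1-\vartheta)S|T|^2+S^2(1-\theta\sqrt S)\bigr\}\le0 .
\]
Both terms in the integrand are nonnegative, so both vanish. Because $M$ is
connected, either $S\equiv0$, or $S\equiv s_n$ and $T\equiv0$.

If $S\equiv0$, the metric has constant holomorphic sectional curvature. The
manifold is closed and simply connected \cite{Kobayashi}, hence it is
$\CP^n$.

In the other case $\nabla R=0$. Then \eqref{eq:eta} gives $\eta\equiv0$, and
\eqref{eq:bochner} gives $P=S$. Since $\theta\sqrt S=1$, equality holds in
\eqref{eq:algebraic}. Therefore $B=B_*$ in a suitable unitary frame, and
there is a unitary map from a tangent space of $M$ to one of $Q^n$ that
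preserves the curvature tensor. Both manifolds are complete, simply connected
and locally symmetric. By Cartan's theorem this map extends to an isometry
$M\to Q^n$, which is holomorphic because both complex structures are
parallel.

Finally, both nontrivial models attain the bound. For the quadric,
\eqref{eq:quadric} gives $|B|^2=1-1/N=s_n$. For the product,
$|R|^2=1+2(n-1)/n$, and so
\[
 |B|^2=3-\frac2n-\frac{2n}{n+1}=s_n .\qedhere
\]
\end{proof}

\end{document}
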